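\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.}\ }{\hfill\rule{2mm}{2mm}\par\medskip}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ein}{e_{\mathrm{in}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\g}{\mathbf{g}}

\title{The maximum energy of graphs with a forbidden subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The energy of a graph is the sum of the absolute values of its eigenvalues. We show that for every $r\ge 2$ the maximum energy of an $r$-partite graph of order $n$ is $\frac12\sqrt{1-1/r}\,n^{3/2}+(1-1/r)n+O(n^{2/3})$. This solves a problem of Nikiforov up to a sublinear term. The same formula holds for $K_{r+1}$-free graphs, as a case of an Erd\H{o}s--Stone--Simonovits theorem for energy. For large $n$, we also extend the sharp bound of Koolen and Moulton from bipartite graphs to triangle-free graphs.
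\end{abstract}

\section{Introduction}

All graphs below are finite and simple. For a graph $G$, we write $e(G)$ for its number of edges, $\chi(G)$ for its chromatic number and $N(v)$ for the neighborhood of a vertex $v$. The \emph{trace norm} $\|X\|_*$ of a matrix $X$ is the sum of its singular values. If the adjacency matrix $A(G)$ has eigenvalues $\lambda_1,\ldots,\lambda_n$, then the \emph{energy} of $G$ is
\[
\E(G)=\|A(G)\|_*=|\lambda_1|+\cdots+|\lambda_n|.
\]
This parameter was introduced by Gutman \cite{Gutman} and has a large literature (see \cite{LSG,NikSurvey} for surveys). Koolen and Moulton \cite{KM01} proved that $\E(G)\le \frac12n^{3/2}+\frac12n$, with equality for a family of strongly regular graphs. They also treated bipartite graphs.

\begin{theorem}[Koolen and Moulton \cite{KM03}]\label{KM}
If $G$ is a bipartite graph of order $n>2$, then
\[
\E(G)\le \frac{n^{3/2}}{\sqrt8}+\frac n2 .
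\]
Equality holds if and only if $n=2v$ and $G$ is the incidence graph of a $2$-$\big(v,\frac{v+\sqrt v}{2},\frac{v+2\sqrt v}{4}\big)$ design.
\end{theorem}

Such designs exist, for example, when $v$ is a power of $4$. Nikiforov \cite[Problem 1]{NikPartite} (see also \cite[Problem 2.14]{NikSurvey}) asked for the maximum energy $\E_r(n)$ of an $r$-partite graph of order $n$ when $r\ge3$. Put
\[
\Phi_r(n)=\frac12\sqrt{1-\frac1r}\;n^{3/2}+\left(1-\frac1r\right)n ,
\]
so that $\Phi_2(n)$ is the bound in Theorem \ref{KM}.

\begin{theorem}[Nikiforov \cite{NikPartite}]\label{Nik}
For $n\ge r\ge2$ we have $\E_r(n)\le\Phi_r(n)$. If there is a real symmetric conference matrix of order $r$, then $\E_r(n)\ge \Phi_r(n)-2(1-1/r)n$ for infinitely many $n$.
\end{theorem}

The hypothesis of the lower bound forces $r\equiv2\pmod 4$. For the other values of $r$, even the leading term was left open. The same paper studies \emph{$r$-partite matrices}, that is, square matrices whose index set splits into $r$ classes with zero diagonal blocks. It shows that such a matrix of order $n$, with entries of modulus at most $1$, has trace norm at most $\sqrt{1-1/r}\,n^{3/2}$. Equality was obtained there only when $r$ is the order of a conference matrix, and the tripartite case is Problem 2.19 of \cite{NikSurvey}.

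Our first result shows that conference matrices are not needed in either problem. All Hadamard matrices in this paper are real.

\begin{theorem}\label{partite}
For every $r\ge2$ there is a positive integer $q_r$ such that the following hold.
\begin{enumerate}
\item[(i)] If $n/q_r$ is the order of a Hadamard matrix, then some symmetric $r$-partite $(0,\pm1)$-matrix of order $n$ has trace norm exactly $\sqrt{1-1/r}\,n^{3/2}$, and $\E_r(n)=\Phi_r(n)-O(\sqrt n)$.
\item[(ii)] For all $n$, we have $\E_r(n)=\Phi_r(n)-O(n^{2/3})$.
\end{enumerate}
\end{theorem}

We next replace the bound on the chromatic number by a forbidden subgraph. The \emph{Tur\'an number} $\ex(n,\mathcal F)$ is the largest number of edges in a graph of order $n$ that has no member of the family $\mathcal F$ as a subgraph. By the Erd\H{o}s--Stone--Simonovits theorem \cite{ErdSim,ErdStone}, for a single non-bipartite forbidden graph its leading term depends only on the chromatic number. The same is true for the spectral radius \cite{NikESB}, and a Tur\'an theorem for the sum of the squares of the positive eigenvalues was proved recently in \cite{LTZ}.

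Let $\E(n,F)$ be the maximum energy of an $F$-free graph of order $n$. Extremal problems for norms of graphs without large cliques are part of the program of \cite{NikSurvey}, but we know of no earlier asymptotic formula for $\E(n,F)$ with $F$ non-bipartite. A bound on the number of edges is of little help here, since graphs of edge density about $\frac12$ can already have energy about $\frac12n^{3/2}$.

Suppose that $\chi(F)=r+1\ge3$. Let $\M=\M(F)$ consist of the graphs obtained from $F$ by deleting $r-1$ independent sets and then deleting all isolated vertices. The minimal members of $\M$ form the \emph{decomposition family} of Simonovits \cite{Sim74}. We can now state our main theorem.

\begin{theorem}\label{main}
Let $F$ be a graph with $\chi(F)=r+1\ge3$. There are constants $c,C>0$ such that, for all sufficiently large $n$,
\[
c\,\frac{\ex(n,\M)}{\sqrt n}-Cn^{2/3}\;\le\; \E(n,F)-\Phi_r(n)\;\le\; C\,\frac{\ex(n,\M)}{\sqrt n}+C\sqrt n .
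\]
If $n/q_r$ is the order of a Hadamard matrix, then $n^{2/3}$ may be replaced by $\sqrt n$.
\end{theorem}

The family $\M$ has a bipartite member, so $\ex(n,\M)=o(n^2)$ and
\[
\E(n,F)=\left(\frac12\sqrt{1-\frac1{\chi(F)-1}}+o(1)\right)n^{3/2}.
\]
If deleting one vertex lowers the chromatic number of $F$, then $\M$ contains a star and $\E(n,F)=\Phi_r(n)+O(n^{2/3})$. This covers cliques, odd cycles, wheels and friendship graphs. In general the second term does depend on $F$. The Tur\'an numbers of $C_4$ and $K_{3,3}$ (see \cite{FS}) give
\[
\E(n,K_{2,2,2})=\Phi_2(n)+\Theta(n),\qquad \E(n,K_{3,3,3})=\Phi_2(n)+\Theta(n^{7/6}).
\]

An edge of $F$ is \emph{critical} if deleting it lowers the chromatic number. For triangles, odd cycles and all other $3$-chromatic graphs with a critical edge, we obtain a sharp bound.

\begin{theorem}\label{exact}
Let $F$ be a graph with $\chi(F)=3$ that has a critical edge, and let $n$ be sufficiently large. Every non-bipartite $F$-free graph $G$ of order $n$ satisfies
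\[
\E(G)\le \frac{n^{3/2}}{\sqrt8}+\frac n2-\frac{\sqrt n}{1500}.
\]
Hence Theorem \ref{KM}, including its case of equality, holds for all $F$-free graphs of order $n$.
\end{theorem}

Some condition on $n$ is needed, since $C_5$ is triangle-free and $\E(C_5)=2+2\sqrt5>\Phi_2(5)$. In contrast with Tur\'an's theorem, the corresponding statement for $K_4$ is false.

\begin{proposition}\label{K4}
For infinitely many $n$ we have $\E(n,K_4)>\Phi_3(n)$. For these $n$, no $K_4$-free graph of maximum energy is tripartite.
\end{proposition}

For $r\ge3$ we do not determine the term of order $\sqrt n$ in $\E_r(n)$ or $\E(n,K_{r+1})$. The exponent $2/3$ comes only from the gaps between known orders of Hadamard matrices. Our upper bounds rely on the regularity lemma, and we give no explicit threshold for $n$.

\section{Some Lemmas}

For real matrices, let $\langle X,Y\rangle=\tr(X^TY)$ and $\|X\|_2=\langle X,X\rangle^{1/2}$. We write $\|\cdot\|$ for the operator norm of a matrix and for the Euclidean norm of a vector. The \emph{cut norm} is $\|X\|_\square=\max_{S,S'}|\one_S^TX\one_{S'}|$, where $\one_S$ is the indicator vector of $S$. The all-ones matrix is $J$, the $r$-partite Tur\'an graph is $T_{n,r}$, and $K_r(t)=T_{rt,r}$. By the Cauchy--Schwarz inequality,
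\begin{equation}\label{CS}
\|X\|_*\le\sqrt{\mathrm{rank}\,X}\;\|X\|_2 .
\end{equation}
If $P$ is an orthogonal projection and $Q=I-P$, then $PXP+QXQ$ is the average of $X$ and $(P-Q)X(P-Q)$. Since $P-Q$ is an orthogonal matrix,
\begin{equation}\label{pinch}
\|X\|_*\ge\|PXP\|_*+\|QXQ\|_* .
\end{equation}

We quote three results. The first is Szemer\'edi's regularity lemma combined with the usual embedding lemma.

\begin{lemma}[see \cite{KS}]\label{regularity}
Let $\chi(F)=r+1$ and $0<\alpha<1$. There are $\varepsilon'\in(0,\alpha]$ and $K$ with the following property. Every sufficiently large $F$-free graph has a vertex partition $C_1,\ldots,C_k$, with $1/\alpha\le k\le K$ and sizes differing by at most one, in which all but at most $\varepsilon'k^2$ pairs are $\varepsilon'$-regular. Moreover, the $\varepsilon'$-regular pairs of density at least $\alpha$ form a $K_{r+1}$-free graph on $\{1,\ldots,k\}$.
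\end{lemma}

\begin{lemma}[F\"uredi \cite{Furedi}]\label{furedi}
A $K_{r+1}$-free graph with $k$ vertices and $e(T_{k,r})-s$ edges can be made $r$-partite by deleting at most $s$ edges.
\end{lemma}

\begin{lemma}[Livinskyi \cite{Liv}; see also \cite{BOS}]\label{hadamard}
If $k$ is odd and $\ell\ge\frac15\log_2k+13$ is an integer, then there is a Hadamard matrix of order $2^\ell k$.
\end{lemma}

The next two lemmas describe how the trace norm responds to a perturbation.

\begin{lemma}\label{lowrank}
If $X$ and $Y$ are real symmetric matrices and $Y$ has rank $r$, then
\[
\|X+Y\|_*\ge\|X\|_*+\|Y\|_*-3r\|X\|.
\]
\end{lemma}
\begin{proof}
Let $P$ be the orthogonal projection onto the range of $Y$, and let $Q=I-P$. By \eqref{pinch},
\[
\|X+Y\|_*\ge\|Y+PXP\|_*+\|X-PX-QXP\|_* .
\]
Each of $PXP$, $PX$ and $QXP$ has rank at most $r$, and so has trace norm at most $r\|X\|$.
\end{proof}

\begin{lemma}\label{block}
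Let $X$ be a real symmetric matrix of order $N$ with $X^2=\sigma^2I$, where $\sigma>0$. Suppose that $X$ vanishes on $S\times S$, and let $M$ be a real symmetric matrix that vanishes outside $S\times S$. Then
\[
\|X+M\|_*=N\sigma+\sum_{\mu}\left(\sqrt{\mu^2+4\sigma^2}-2\sigma\right),
\]
where $\mu$ runs over the eigenvalues of $M$. In particular, $\|X+M\|_*=\|X-M\|_*$.
\end{lemma}
\begin{proof}
Choose an orthonormal basis $\{\y_i\}$ of the vectors supported on $S$ with $M\y_i=\mu_i\y_i$. The vectors $\z_i=X\y_i/\sigma$ are orthonormal and vanish on $S$. Hence
\[
(X+M)\y_i=\mu_i\y_i+\sigma\z_i,\qquad (X+M)\z_i=\sigma\y_i .
\]
The two eigenvalues on this plane have opposite signs and differ by $\sqrt{\mu_i^2+4\sigma^2}$. The orthogonal complement of all these planes is invariant under $X$ and is annihilated by $M$. So the other $N-2|S|$ eigenvalues are $\pm\sigma$.
\end{proof}

Let $G$ be a graph of order $n$ with adjacency matrix $A=(a_{uv})$. Given a partition $V_1,\ldots,V_r$ of $V(G)$, let $T$ be the adjacency matrix of the complete $r$-partite graph with these parts. The partition is \emph{$\varepsilon$-uniform} if
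\[
\left||V_i|-\frac nr\right|\le\varepsilon n\quad\mbox{for all $i$},\qquad\mbox{and}\qquad \left\|A-\tfrac12T\right\|_\square\le\varepsilon n^2 .
\]
Fix a positive integer $t$. A \emph{frame} is a labelled copy of $K_r(t)$ in $G$ whose $i$th class lies in $V_i$ for every $i$. There are at most $n^{rt}$ frames. We use the standard counting lemma in the following form.

\begin{lemma}\label{count}
For every $\xi>0$ there is $\kappa(\xi)>0$, depending also on $r$ and $t$, such that the following holds when $\varepsilon$ is small enough and $n$ is large enough. If the partition is $\varepsilon$-uniform and the sets $X_i\subseteq V_i$ have size at least $\xi n$, then $X_1\cup\cdots\cup X_r$ contains at least $\kappa(\xi)n^{rt}$ frames.
\end{lemma}
\begin{proof}
Let $\ell=\binom r2t^2$. Consider the sum of $\prod_{uv\in E(K_r(t))}a_{\phi(u)\phi(v)}$ over all maps $\phi$ that send the $i$th class into $X_i$ for every $i$. Replace the $\ell$ factors by $\frac12$, one at a time. When treating the factor of $uv$, fix the images of all other vertices. The product of the other factors then has the form $\theta\,\one_S(\phi(u))\one_{S'}(\phi(v))$ with $0\le\theta\le1$. So each replacement changes the sum by at most $\varepsilon n^{rt}$, and the original sum is at least $(2^{-\ell}\xi^{rt}-\ell\varepsilon)n^{rt}$. Only $O(n^{rt-1})$ maps are not injective, so we may take $\kappa(\xi)=2^{-\ell-1}\xi^{rt}$.
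\end{proof}

\section{The Proof of Theorem \ref{partite}}\label{secpartite}

By Dirichlet's theorem there is a prime congruent to $-1$ modulo $4(r-1)$. Paley's construction \cite{Paley} therefore gives a Hadamard matrix $H$ whose order $h$ is divisible by $r-1$. Fix $H$, and put
\[
s=\frac h{r-1},\qquad q_r=rsh .
\]
We build a matrix from rank-one blocks made of columns of $H$. Blocks of this kind appear in the constructions of Wallis \cite{Wallis} and Kharaghani \cite{Kha}.

\begin{lemma}\label{weighing}
Let $m$ be the order of a Hadamard matrix and let $N=q_rm$. There is a symmetric matrix $W$ of order $N$, with entries $\pm1$ on the edges of $T_{N,r}$ and $0$ elsewhere, such that $W^2=(1-1/r)N\,I$.
\end{lemma}
\begin{proof}
The graph $K_r(s)$ is $h$-regular. Label its vertices $1,\ldots,rs$. For each vertex $a$, assign the $h$ columns of $H$ bijectively to the neighbors of $a$, and let $\g_{ab}$ be the column assigned to the neighbor $b$. Let $C$ be a Hadamard matrix of order $m$. Put $C_{ab}=C$ for $a<b$ and $C_{ab}=C^T$ for $a>b$. Define $W$ by the following blocks of order $mh$:
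\[
W_{ab}=\begin{cases}C_{ab}\otimes \g_{ab}\g_{ba}^T&\mbox{if $a\sim b$},\\ 0&\mbox{otherwise}.\end{cases}
\]
Then $W_{ba}=W_{ab}^T$, and $W$ has the required entries. Moreover,
\[
(W^2)_{ac}=\sum_{b\sim a,\;b\sim c}\left(\g_{ba}^T\g_{bc}\right)C_{ab}C_{bc}\otimes\g_{ab}\g_{cb}^T .
\]
If $a\ne c$, then $\g_{ba}$ and $\g_{bc}$ are different columns of $H$, and every term is zero. If $a=c$, the sum is
\[
hm\,I_m\otimes\sum_{b\sim a}\g_{ab}\g_{ab}^T=hm\,I_m\otimes HH^T=h^2m\,I .
\]
Finally, $h^2m=(r-1)shm=(1-1/r)N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{partite}]
The upper bound is in Theorem \ref{Nik}. Let $N$ and $W$ be as in Lemma \ref{weighing}. All singular values of $W$ equal $\sqrt{(1-1/r)N}$, which proves the assertion about matrices. Let $T=A(T_{N,r})$. Then $\frac12W+\frac12T$ is the adjacency matrix of an $r$-partite graph $G_N$. The matrix $\frac12T$ has rank $r$ and trace norm $(1-1/r)N$, so Lemma \ref{lowrank} gives
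\[
\E(G_N)\ge\Phi_r(N)-\tfrac32r\sqrt N .
\]
This proves (i).

For large $n$, put $x=n/q_r$ and $\ell=\lceil\frac16\log_2x\rceil+13$. Let $k$ be the largest odd integer with $2^\ell k\le x$. Then $k\le x^{5/6}$, so $m=2^\ell k$ is the order of a Hadamard matrix by Lemma \ref{hadamard}. Since $x-m<2^{\ell+1}$, the number $N=q_rm$ satisfies
\begin{equation}\label{gap}
0\le n-N=O(n^{1/6}),\qquad \Phi_r(n)-\Phi_r(N)=O(n^{2/3}).
\end{equation}
Adding $n-N$ isolated vertices to $G_N$ proves (ii).
\end{proof}

Craigen's earlier theorem \cite{Craigen} has $\frac23$ in place of the coefficient $\frac15$ in Lemma \ref{hadamard}. Used in the same way, it gives the error $O(n^{9/10})$, which is already enough to identify the linear term.

\section{The Proof of Theorem \ref{main}}\label{secmain}

Fix $F$ with $\chi(F)=r+1\ge3$, and let $t=|V(F)|$. Implied constants depend only on $F$. The argument has the following steps.

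\begin{itemize}
\item For the lower bound, we insert an $\M$-free graph into one part of $G_N$ and compute the gain with Lemma \ref{block}.
\item For the upper bound, we first show that an $F$-free graph of large energy has an $\varepsilon$-uniform partition. All but a bounded number of vertices have few neighbors in their own part.
\item We bound the energy by $\Phi_r(n)$, plus a gain from the edges inside the parts, minus a loss. The loss measures the distance from $A-\frac12T$ to a multiple of an orthogonal matrix.
\item The loss pays for the inside edges at vertices whose rows are far from this multiple. Among the other inside edges, all but $O(n)$ have large common neighborhoods, and there are only $O(\ex(n,\M))$ edges of that kind.
\end{itemize}

Passing from an approximate partition to a precise bound is the stability method of Simonovits \cite{Sim68}; see \cite{CFTZ} for its use with F\"uredi's lemma in a spectral radius problem. The matrix $A-\frac12T$ was used for $r$-partite graphs in \cite{NikPartite}.

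We start with the construction.

\begin{lemma}\label{lower}
Let $N$ be as in Lemma \ref{weighing}, let $\sigma=\frac12\sqrt{(1-1/r)N}$ and let $e_0=\ex(N/r,\M)$. For every $n\ge N$,
\[
\E(n,F)\ge\Phi_r(N)+\frac{e_0}{48\sigma}-219r^2\sigma .
\]
\end{lemma}
\begin{proof}
Put $p=N/r$ and $X=\frac12W$, so that $X^2=\sigma^2I$ and $4\sigma^2=(r-1)p\ge p$. Let $G_0$ be an $\M$-free graph with $e_0$ edges on the first part $V_1$ of $G_N$. Give its edges independent uniform signs, and let $Y$ be the signed adjacency matrix, padded with zeros to order $N$. The expected value of $\tr\,Y^4$ counts the closed walks of length four that use every edge an even number of times. This count is at most $2\sum_vd_{G_0}(v)^2\le4pe_0$. Fix signs for which $\tr\,Y^4\le4pe_0$.

The eigenvalues $\nu$ of $Y$ satisfy $\sum\nu^2=2e_0$. Those with $|\nu|>2\sqrt p$ contribute at most $\tr\,Y^4/(4p)\le e_0$ to this sum, so the others contribute at least $e_0$. For $|\mu|\le2\sigma$ we have
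\[
\sqrt{\mu^2+4\sigma^2}-2\sigma\ge\frac{\mu^2}{|\mu|+4\sigma}\ge\frac{\mu^2}{6\sigma}.
\]
Taking $\mu=\nu/2$ in Lemma \ref{block}, we get $\|X+\frac12Y\|_*\ge N\sigma+e_0/(24\sigma)$.

Write $Y=M_+-M_-$, where $M_+$ and $M_-$ are the adjacency matrices of the positive and the negative edges. By Lemma \ref{block} and the triangle inequality,
\[
\|X+M_+\|_*+\|X+M_-\|_*=\|X+M_+\|_*+\|X-M_-\|_*\ge2\left\|X+\tfrac12Y\right\|_* .
\]
So some $M\in\{M_+,M_-\}$ has $\|X+M\|_*\ge N\sigma+e_0/(24\sigma)$.

Let $G$ be obtained from $G_N$ by adding the edges of $M$, and adding $n-N$ isolated vertices to the second part. In any copy of $F$ in $G$, the vertices outside $V_1$ would form $r-1$ independent sets, and $G_0$ would contain a member of $\M$. Thus $G$ is $F$-free. Since $\|X+M\|\le\sigma+\sqrt{2e_0}$, Lemma \ref{lowrank} gives
\[
\E(G)=\left\|X+M+\tfrac12T\right\|_*\ge\Phi_r(N)+\frac{e_0}{24\sigma}-3r\sigma-3r\sqrt{2e_0}.
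\]
The lemma follows from $3r\sqrt{2e_0}\le e_0/(48\sigma)+216r^2\sigma$.
\end{proof}

We turn to the upper bound. From now on $n$ is sufficiently large and
\[
\rho=1-\frac1r,\qquad \sigma=\frac12\sqrt{\rho n},\qquad\mbox{so that}\qquad \Phi_r(n)=n\sigma+\rho n .
\]
Let $G$ be any $F$-free graph of order $n$ with $\E(G)\ge n\sigma$, and let $A=A(G)$.

\begin{lemma}\label{stability}
For every fixed $\varepsilon>0$ and large $n$, the graph $G$ has an $\varepsilon$-uniform partition.
\end{lemma}
\begin{proof}
Let $\alpha>0$ be small. The implied constants in this proof do not depend on $\alpha$. Take the partition $C_1,\ldots,C_k$ from Lemma \ref{regularity}, and let $\Gamma$ be the $K_{r+1}$-free graph described there. Let $d_{ij}$ be the average entry of $A$ on $C_i\times C_j$, where $i=j$ is allowed. Let $L$ be the matrix equal to $d_{ij}$ on $C_i\times C_j$.

Since $L$ has rank at most $K$, inequality \eqref{CS} gives
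\[
n\sigma\le\|A\|_*\le\sqrt K\,n+\sqrt n\,\|A-L\|_2 .
\]
So for large $n$,
\[
\left(\frac\rho4-\alpha\right)n^2\le\|A-L\|_2^2=\sum_{i,j}|C_i||C_j|\,d_{ij}(1-d_{ij}).
\]
The diagonal pairs, the irregular pairs and the pairs of density below $\alpha$ contribute $O(\alpha)n^2$. Therefore
\[
\sum_{ij\in E(\Gamma)}\left(\frac14-\left(d_{ij}-\frac12\right)^2\right)\ge\left(\frac\rho8-O(\alpha)\right)k^2 .
\]
By Tur\'an's theorem, $e(\Gamma)\le e(T_{k,r})\le\rho k^2/2$. It follows that
\begin{equation}\label{reduced}
e(\Gamma)\ge\left(\frac\rho2-O(\alpha)\right)k^2,\qquad \sum_{ij\in E(\Gamma)}\left(d_{ij}-\frac12\right)^2=O(\alpha)k^2 .
\end{equation}

By Lemma \ref{furedi}, $V(\Gamma)$ has a partition $I_1,\ldots,I_r$ with $O(\alpha)k^2$ edges inside the classes. The number of pairs joining different classes is
\[
\frac{\rho k^2}2-\frac12\sum_{l=1}^r\left(|I_l|-\frac kr\right)^2 .
\]
Comparing this with \eqref{reduced}, we see that $|I_l|=k/r+O(\sqrt\alpha)k$, and that all but $O(\alpha)k^2$ of these pairs are edges of $\Gamma$. Put $V_l=\bigcup_{i\in I_l}C_i$. Then $|V_l|=n/r+O(\sqrt\alpha)n$.

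We now sum the absolute values of the entries of $L-\frac12T$. The edges of $\Gamma$ between different classes contribute $O(\sqrt\alpha)n^2$, by \eqref{reduced} and the Cauchy--Schwarz inequality. The other pairs between different classes contribute $O(\alpha)n^2$. Inside the classes, all but $O(\alpha)k^2$ pairs have $d_{ij}<\alpha$, so these pairs also contribute $O(\alpha)n^2$. Hence $\|L-\frac12T\|_\square=O(\sqrt\alpha)n^2$.

On an $\varepsilon'$-regular pair, the block of $A-L$ has cut norm at most $\varepsilon'|C_i||C_j|$. Thus $\|A-L\|_\square=O(\alpha)n^2$, and the partition is $\varepsilon$-uniform when $\alpha$ is small enough.
\end{proof}

\begin{lemma}\label{clean}
Let $\gamma,\varepsilon>0$ be fixed and let $n$ be large. There are an $\varepsilon$-uniform partition of $G$ and a set $Z$ with $|Z|\le t/\kappa(\gamma/2)$ such that every vertex outside $Z$ has at most $\gamma n$ neighbors in its own part. If $F$ has a critical edge, then $Z=\emptyset$.
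\end{lemma}
\begin{proof}
Choose $\varepsilon_1>0$ so small that Lemma \ref{count} applies with $\xi=\gamma/2$, and that $\delta=2r\varepsilon_1/\gamma$ satisfies $\delta\le\gamma/2$ and $\varepsilon_1+\delta\le\varepsilon$. Take an $\varepsilon_1$-uniform partition. Let $Z$ be the set of vertices with at least $\gamma n/2$ neighbors in every part.

The neighborhood of each vertex of $Z$ contains at least $\kappa(\gamma/2)n^{rt}$ frames. If $|Z|\ge t/\kappa(\gamma/2)$, then some frame has $t$ common neighbors. This gives a copy of $K_{r+1}(t)$ and hence of $F$, which is impossible. If $F$ has a critical edge, then a frame together with one common neighbor already contains $F$, so $Z=\emptyset$.

Now take all vertices outside $Z$ with at least $\gamma n/2$ neighbors in their own part. Move each of them, simultaneously, to a part in which it has fewer than $\gamma n/2$ neighbors. Since $\one_{V_i}^TA\one_{V_i}\le\varepsilon_1n^2$ for each $i$, at most $\delta n$ vertices move. At most $2\delta n^2$ entries of $T$ change, so the new partition is $(\varepsilon_1+\delta)$-uniform. Every vertex outside $Z$ now has at most $(\gamma/2+\delta)n\le\gamma n$ neighbors in its own part.
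\end{proof}

Set
\[
\beta=\frac1{8r},\qquad \eta=\frac{\sqrt\beta}8,\qquad \gamma=\frac{\eta^2}4 .
\]
Fix $\varepsilon\le\frac1{10r}$ small enough for Lemma \ref{count} with $\xi=\beta/4$. Let $V_1,\ldots,V_r$ and $Z$ be given by Lemma \ref{clean}. An \emph{inside edge} is an edge with both ends in one part, and $\ein$ denotes the number of inside edges.

Let $U$ be obtained from the spectral decomposition of $A$ by replacing each nonnegative eigenvalue by $1$ and each negative eigenvalue by $-1$. Then $U$ is symmetric and orthogonal, and $\E(G)=\langle U,A\rangle$. Define
\[
B=A-\tfrac12T,\qquad R=B-\sigma U .
\]

\begin{lemma}\label{identity}
We have $\frac12\langle U,T\rangle\le\rho n$ and
\begin{equation}\label{key}
\E(G)\le n\sigma+\frac12\langle U,T\rangle+\frac{2\ein-\|R\|_2^2}{2\sigma}.
\end{equation}
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality, $\rho J-T=\sum_i\one_{V_i}\one_{V_i}^T-\frac1rJ$ is positive semidefinite. So $T$ has at most one positive eigenvalue, and it is at most $\rho n$. As $\tr\,T=0$, we get $\langle U,T\rangle\le\|T\|_*\le2\rho n$.

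The entries of $B$ are $\pm\frac12$ between different parts, and they agree with those of $A$ inside the parts. Hence $\|B\|_2^2\le\rho n^2/4+2\ein=n\sigma^2+2\ein$, and
\[
2\sigma\langle U,B\rangle=\|B\|_2^2+n\sigma^2-\|R\|_2^2\le2n\sigma^2+2\ein-\|R\|_2^2 .
\]
Now use $\E(G)=\langle U,B\rangle+\frac12\langle U,T\rangle$.
\end{proof}

Write $R_v$ for the row of $R$ indexed by $v$. Call $v$ \emph{good} if $\|R_v\|\le\eta\sqrt n$, and let $D$ be the set of vertices that are not good. Then
\begin{equation}\label{bad}
\|R\|_2^2\ge\eta^2n|D|=4\gamma n|D| .
\end{equation}
The cut norm alone would allow a linear number of vertices to have few neighbors in a given large set. Among good vertices, the orthogonality of $U$ reduces this number to a constant.

\begin{lemma}\label{split}
Let $S\subseteq V_j$ with $|S|\ge\beta n$. At most $128r$ good vertices $v\notin V_j$ satisfy $|N(v)\cap S|\le|S|/4$.
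\end{lemma}
\begin{proof}
Let $\x=\one_S/\sqrt{|S|}$. For such a vertex $v$,
\[
(B\x)_v=\frac{|N(v)\cap S|-|S|/2}{\sqrt{|S|}}\le-\frac{\sqrt{\beta n}}4,\qquad |(R\x)_v|\le\eta\sqrt n=\frac{\sqrt{\beta n}}8 .
\]
Thus $\sigma|(U\x)_v|\ge\sqrt{\beta n}/8$. Since $\sigma\le\sqrt n/2$, we get $(U\x)_v^2\ge\beta/16$. But $U\x$ is a unit vector, so this holds for at most $16/\beta=128r$ vertices.
\end{proof}

Call an inside edge $uv$ in $V_i$ \emph{rich} if $|N(u)\cap N(v)\cap V_j|\ge\beta n/4$ for every $j\ne i$.

\begin{lemma}\label{poor}
At most $256r^2n$ inside edges have two good ends and are not rich.
\end{lemma}
\begin{proof}
Let $Z'$ be the set of good vertices $u$ with $|N(u)\cap V_j|\le|V_j|/4$ for some part $V_j$ not containing $u$. By Lemma \ref{split}, $|Z'|\le128r^2$. So at most $128r^2n$ edges meet $Z'$.

Let $u\in V_i\setminus Z'$ be good. For each $j\ne i$, the set $N(u)\cap V_j$ has size more than $|V_j|/4\ge\beta n$. Apply Lemma \ref{split} to these $r-1$ sets. It shows that all but at most $128r^2$ of the edges from $u$ to good vertices of $V_i$ are rich. Summing over $u$ completes the proof.
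\end{proof}

Rich edges are bounded by the classical averaging argument for decomposition families.

\begin{lemma}\label{rich}
There are at most $r\cdot\ex(n,\M)/\kappa(\beta/4)$ rich edges.
\end{lemma}
\begin{proof}
Fix $i$. Say that a frame \emph{serves} an edge $uv$ in $V_i$ if all of its vertices outside $V_i$ are adjacent to both $u$ and $v$. Apply Lemma \ref{count} with $X_i=V_i$ and $X_j=N(u)\cap N(v)\cap V_j$ for $j\ne i$. It shows that each rich edge in $V_i$ is served by at least $\kappa(\beta/4)n^{rt}$ frames.

Suppose that $V_i$ contains more than $\ex(n,\M)/\kappa(\beta/4)$ rich edges. Then some frame serves more than $\ex(n,\M)$ edges, and these edges contain a copy of some $F'\in\M$. Recall that $F'$ arises from $F$ by deleting $r-1$ independent sets and then the isolated vertices. Place the independent sets in the $r-1$ classes of the frame outside $V_i$. The class in $V_i$ has at least $t-|V(F')|$ vertices outside the copy of $F'$, and we place the isolated vertices there. This embeds $F$ in $G$, a contradiction.
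\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
At most $|Z|n$ inside edges meet $Z$, and at most $\gamma n|D|$ inside edges meet $D\setminus Z$. By Lemmas \ref{poor} and \ref{rich},
\[
\ein\le\gamma n|D|+O(n+\ex(n,\M)).
\]
Together with \eqref{bad}, this gives
\begin{equation}\label{net}
2\ein-\|R\|_2^2\le O(n+\ex(n,\M)).
\end{equation}
The upper bound for $G$ now follows from Lemma \ref{identity}. Graphs of energy less than $n\sigma$ satisfy it trivially.

For the lower bound, take $N=n$ if $n/q_r$ is the order of a Hadamard matrix, and otherwise take $N$ as in \eqref{gap}. Let $p=N/r$. Averaging over the $p$-vertex subsets of an extremal $\M$-free graph of order $n$ gives
\[
\ex(p,\M)\ge\frac{p(p-1)}{n(n-1)}\,\ex(n,\M)\ge\frac{\ex(n,\M)}{2r^2}
\]
for large $n$. Lemma \ref{lower} and \eqref{gap} finish the proof.
\end{proof}

\section{The Proofs of Theorem \ref{exact} and Proposition \ref{K4}}

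\begin{proof}[Proof of Theorem \ref{exact}]
Suppose that $G$ is $F$-free and non-bipartite, and that $\E(G)>\Phi_2(n)-\sqrt n/1500$. Then $\E(G)\ge n\sigma$, so the notation and lemmas of Section \ref{secmain} apply with
\[
r=2,\qquad \sigma=\sqrt{n/8},\qquad \beta=\tfrac1{16},\qquad \eta=\tfrac1{32},\qquad \gamma=\tfrac1{4096}.
\]
The sizes $n_i=|V_i|$ lie between $0.45n$ and $0.55n$. Since $F$ has a critical edge, $Z=\emptyset$ and $K_2\in\M$. So $\ex(n,\M)=0$, and by Lemma \ref{rich} there are no rich edges. Let $d'(v)$ be the number of neighbors of $v$ in the part not containing $v$.

\medskip
{\bf Claim 1}: Every good vertex $v\in V_1$ satisfies $|d'(v)-n_2/2|\le\eta n$, and likewise with the parts exchanged.

Let $\x_i=\one_{V_i}/\sqrt{n_i}$. By \eqref{key} and \eqref{net},
\[
\sqrt{n_1n_2}\;\x_1^TU\x_2=\frac12\langle U,T\rangle\ge\frac n2-O(\sqrt n).
\]
Since $\sqrt{n_1n_2}\le n/2$, we obtain $\|U\x_2-\x_1\|^2=2-2\x_1^TU\x_2=O(n^{-1/2})$. So every entry of $U\x_2$ is $O(n^{-1/4})$. For a good vertex $v\in V_1$ and large $n$, it follows that
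\[
\left|d'(v)-\frac{n_2}2\right|=\sqrt{n_2}\,|(B\x_2)_v|\le\sqrt{0.55n}\left(\eta\sqrt n+O(n^{1/4})\right)\le\eta n .
\]
The other part is symmetric, and Claim 1 is proved.

\medskip
{\bf Claim 2}: Every inside edge meets $D$.

Suppose that $uv$ is an inside edge with two good ends, say in $V_1$. The rows $U_u$ and $U_v$ are orthonormal, so the corresponding rows of $B=\sigma U+R$ satisfy
\[
|\langle B_u,B_v\rangle|\le2\sigma\eta\sqrt n+\eta^2n\le\eta n .
\]
Let $c_i=|N(u)\cap N(v)\cap V_i|$. Then $c_1\le\gamma n$ and
\[
\langle B_u,B_v\rangle=c_1+\sum_{w\in V_2}\left(a_{uw}-\tfrac12\right)\left(a_{vw}-\tfrac12\right)=c_1+c_2-\frac{d'(u)+d'(v)}2+\frac{n_2}4 .
\]
By Claim 1,
\[
c_2\ge\frac{n_2}4-(2\eta+\gamma)n>\frac n{64}=\frac{\beta n}4 .
\]
Thus $uv$ is rich, a contradiction. This proves Claim 2.

\medskip
As $G$ is not bipartite, it has an inside edge. So Claim 2 gives $|D|\ge1$ and $\ein\le\gamma n|D|$. By \eqref{bad}, we have $2\ein-\|R\|_2^2\le-2\gamma n$. Lemma \ref{identity} now yields
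\[
\E(G)\le\Phi_2(n)-\frac{\gamma n}{\sigma}=\Phi_2(n)-\frac{\sqrt{8n}}{4096}<\Phi_2(n)-\frac{\sqrt n}{1500},
\]
contrary to our assumption. The last assertion of the theorem follows from Theorem \ref{KM}.
\end{proof}

Claim 2 has no analogue for three parts. Two rows of $B$ can be opposite on one part, equal on another, and still be orthogonal. The next construction uses such rows.

\medskip
\begin{proof}[Proof of Proposition \ref{K4}]
Let $m>81$ be such that $m+1$ is the order of a Hadamard matrix, and let $n=6m$. Normalize this matrix so that its first row and column consist of ones, and delete them. The remaining matrix $C$ satisfies
\[
C\one=C^T\one=-\one,\qquad CC^T=C^TC=(m+1)I-J .
\]
Let $\x=(1,1)^T/\sqrt2$ and $\y=(1,-1)^T/\sqrt2$. Take three sets $V_1,V_2,V_3$ of size $2m$, with indices read modulo $3$. Define $G$ by the symmetric $(0,1)$-matrix $A$ with blocks
\[
A_{ii}=I_m\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad A_{i,i+1}=\tfrac12J+C\otimes\x\y^T .
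\]
Each $V_i$ induces a perfect matching, and the ends of a matching edge in $V_i$ have no common neighbor in $V_{i-1}$. A copy of $K_4$ would contain a matching edge in some $V_i$. Its other two vertices would then lie in $V_{i+1}$. They would form a matching edge with common neighbors in $V_i$, which is impossible. So $G$ is $K_4$-free.

Let $\w\in\mathbb R^m$ be a unit vector orthogonal to $\one$, and let $\w'=C^T\w/\sqrt{m+1}$. The map $\w\mapsto\w'$ is an isometry of $\one^\perp$. The vector $\w\otimes\x$ on $V_i$ and the vector $\w'\otimes\y$ on $V_{i+1}$ span an invariant plane, on which $A$ acts as
\[
\begin{pmatrix}1&\sqrt{m+1}\\ \sqrt{m+1}&-1\end{pmatrix}.
\]
Letting $i$ vary and $\w$ run over an orthonormal basis of $\one^\perp$, we obtain $6(m-1)$ eigenvalues $\pm\sqrt{m+2}$.

The orthogonal complement of these planes is spanned by the vectors $\one\otimes\x/\sqrt m$ and $\one\otimes\y/\sqrt m$ on the three parts. The compression of $A$ to the first three of these vectors is $m(J-I)+I$, with trace norm $4m-1$. The compression to the last three is $-I$, with trace norm $3$. By \eqref{pinch} and the identity $(m-1)^2(m+2)=m^3-3m+2$,
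\[
\E(G)\ge6(m-1)\sqrt{m+2}+4m+2\ge6m^{3/2}+4m+2-\frac{18}{\sqrt m}>6m^{3/2}+4m=\Phi_3(n).
\]
By Theorem \ref{Nik}, this exceeds the energy of every tripartite graph of order $n$.
\end{proof}

\end{document}
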